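\documentclass[11pt]{article}
\usepackage[margin=2.8cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}

\numberwithin{equation}{section}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Remark}[Theorem]{Remark}
\newtheorem{Notation}[Theorem]{Notation}

\newcommand{\g}{\mathfrak{g}}
\newcommand{\h}{\mathfrak{h}}
\newcommand{\n}{\mathfrak{n}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\G}{\mathbb{G}}
\newcommand{\Hsp}{\mathscr{H}}
\newcommand{\ve}{\varepsilon}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\sgn}{sgn}

\title{Moments and the Type $I$ Property\\ of Quantized Homogeneous Spaces}
\author{Claude}
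\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Consider a quantized enveloping $^*$-algebra whose relations are modified by a real character of the
positive root monoid. De Commer attached a quantum homogeneous space to each of its unitarizable highest
weight modules, and proved that the von Neumann algebra of this space is a finite direct sum of type $I$
factors. We give a short proof of this theorem. The main point is the injectivity of one self-adjoint
operator, and we read it off from a product formula for the moments of that operator.
\end{abstract}

\section*{Introduction}

This paper gives a new proof of the main theorem of~\cite{DC13}. The setting is a family of $^*$-algebras
$U_q(\g;\ve,+)$, with one real parameter $\ve_r$ for each simple root of a simple Lie algebra $\g$, on which
$U_q(\g)$ acts by an adjoint action. In a unitarizable highest weight module $V_\lambda^{\ve,+}$, the image
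of the locally finite part is a quantum homogeneous space for the compact quantum group $\G_q$ dual to
$U_q(\g)$. Examples are the Podle\'s spheres and, by~\cite{DCN}, the quantum flag manifolds. With
applications to non-compact quantum groups in mind, De Commer showed that the associated von Neumann algebra
$W_\lambda(\g;\ve,+)$ is a finite direct sum of type $I$ factors~\cite[Theorem~3.20]{DC13}.

The difficulty is to show that the Cartan element $K_{-4\rho}$ becomes an injective operator $Z$ in the
GNS-representation of the invariant state $\varphi$. In~\cite{DC13}, the Reshetikhin--Yakimov formula for
the Haar state~\cite{RY} is used to embed the von Neumann algebra in a tensor product indexed by a reduced
word for the longest Weyl group element. An induction along this word, with a disintegration at each step,
then reduces the question to the representation theory of the Podle\'s spheres. A more general and more
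precise theorem was obtained later in~\cite{DC20}, again using restriction to rank one subgroups.
See~\cite{DCM} for related results on the reflection equation algebra.

We argue directly with the distribution of $Z$. Its moments are
\[
\varphi(Z^n)=a^n\prod_{\alpha\in\Delta^+}
\frac{1+t_\alpha+\dots+t_\alpha^n}{1+s_\alpha+\dots+s_\alpha^n},\qquad n\geq 0,
\]
for certain real numbers $a\neq0$, $t_\alpha$ and $0<s_\alpha<1$. A kernel of $Z$ would contribute to the
moment with $n=0$ and to no other, and the formula leaves no room for such a term
(Proposition~\ref{PropInj}). The theorem, which is Theorem~\ref{TheoMain} below, then follows by cutting
down with a single projection. We need neither the representations of the quantized function algebra, nor
the formula of~\cite{RY}, nor Podle\'s spheres, nor direct integrals. On the algebraic side, we need neither
the full center of $U_q(\g;\ve,+)$ nor module generators for its locally finite part.

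From~\cite{DC13} we take only the construction of the objects in the statement. Everything else is deduced
here from textbook facts on $U_q(\g)$. Several of the ingredients do have earlier sources.
\begin{itemize}\itemsep=0pt
\item Proposition~\ref{PropLoc} and Lemma~\ref{LemHC} go back to Joseph and Letzter~\cite{JL} for
$U_q(\g)$. For general $\ve$ they are contained in \cite[Proposition~3.2 and formula~(2.2)]{DC13}, where
they are obtained by adapting~\cite{JL} and varying $\ve$. We include short proofs. Computing central
characters with quantum traces and Weyl's formula is a known method, cf.~\cite[Section~4.3]{Mud} and
\cite[Section~3]{DCF}.
\item The use of independence of characters in Corollary~\ref{CorFin}, and of the top of the spectrum in
Lemma~\ref{LemSupp}, follows \cite[Propositions~3.12 and~3.13]{DC13}.
\item For the full quantum flag manifold, Tomatsu used high moments of the corresponding operator and
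Weyl's formula to find the mass of its largest eigenvalue~\cite[Remark~3.16]{Tom}.
\end{itemize}
Our contribution is the moment argument for injectivity, and the short route to the theorem which it allows.
We do not recover the finer results of~\cite{DC20}, which include the exact number of summands and a formula
for $\varphi$ on the whole algebra.

Section~\ref{SecAlg} recalls the algebras and locates their locally finite part. Section~\ref{SecCent}
computes the central characters. The theorem is proved in Section~\ref{SecHom}, and Section~\ref{SecEx}
illustrates the moment formula in rank one.

\section{Modified enveloping algebras and their locally finite part}\label{SecAlg}

Fix $0<q<1$ and a complex simple Lie algebra $\g$, with positive roots $\Delta^+$, simple roots $\alpha_r$
and fundamental weights $\omega_r$ for $r\in I$, Weyl group $W$ and $W$-invariant inner product $(\;,\,)$.
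We write $P$ for the weight lattice, $P^+$ for the dominant weights and $Q^+$ for the monoid generated by
the $\alpha_r$. Put
\[
\rho=\sum_r\omega_r,\qquad \alpha_r^\vee=\frac{2\alpha_r}{(\alpha_r,\alpha_r)},\qquad
q_r=q^{(\alpha_r,\alpha_r)/2}.
\]
A \emph{character} of a commutative monoid is a unit-preserving homomorphism into $(\C,\cdot)$. Its argument
is written as a subscript. Throughout, $\ve$ is a real character of $Q^+$. Thus the numbers
$\ve_r=\ve_{\alpha_r}\in\R$ are arbitrary, and may be zero.

\begin{Definition}
The unital $^*$-algebra $U_\ve=U_q(\g;\ve,+)$ has generators $K_\omega=K_\omega^*$ for $\omega\in P$ and
$X_r^\pm=(X_r^\mp)^*$ for $r\in I$. The relations are $K_0=1$, $K_\omega K_\nu=K_{\omega+\nu}$, the usual
quantum Serre relations among the $X_r^+$ and among the $X_r^-$, and
\[
K_\omega X_r^\pm K_{-\omega}=q^{\pm(\omega,\alpha_r)/2}X_r^\pm,\qquad
[X_r^+,X_s^-]=\delta_{rs}\frac{\ve_rK_{2\alpha_r}-K_{-2\alpha_r}}{q_r-q_r^{-1}}.
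\]
When all $\ve_r=1$, this is $U_q(\g)$.
\end{Definition}

Let $U_q(\n^\pm)$ be the algebra on the $X_r^\pm$ with only the Serre relations, and let $U(\h)$ be the
algebra with basis $\{K_\omega\}$. We use the following standard facts, see \cite[Chapter~I.6]{BG},
\cite[Chapters~9 and~10]{CP} and \cite[Chapters~4 and~5]{Jan}.
\begin{enumerate}\itemsep=0pt
\item[(A)] Multiplication $U_q(\n^-)\otimes U(\h)\otimes U_q(\n^+)\to U_q(\g)$ is bijective, and
$U_q(\n^\pm)$ has no zero divisors.
\item[(B)] A finite-dimensional $U_q(\g)$-module on which the $K_\omega$ are diagonalizable with positive
eigenvalues is a direct sum of simple highest weight modules $L_\mu$, $\mu\in P^+$. On the weight space of
$L_\mu$ at $\nu$, the element $K_\omega$ acts by $q^{(\omega,\nu)/2}$. The dimensions $m_\mu(\nu)$ of these
spaces are given by Weyl's character formula.
\item[(C)] For $n\geq0$, the left ideal of $U_q(\n^-)$ generated by the $(X_r^-)^{n+1}$ has finite
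codimension, the quotient being $L_{n\rho}$. By symmetry of the Serre relations, the codimension is also
finite for right ideals, and for $U_q(\n^+)$.
\end{enumerate}

If all $\ve_r>0$, there is a positive character $b$ of $P$ with $b_{-4\alpha_r}=\ve_r$, and we have an
isomorphism
\begin{equation}\label{EqScale}
U_\ve\to U_q(\g),\qquad X_r^\pm\mapsto b_{-\alpha_r}X_r^\pm,\qquad K_\omega\mapsto b_\omega K_\omega.
\end{equation}
So the triangular decomposition in (A) holds for these $U_\ve$. The resulting left action of the generators
on $U_q(\n^-)\otimes U(\h)\otimes U_q(\n^+)$ is polynomial in the $\ve_r$, hence defines a $U_\ve$-module
for every $\ve$. Acting on $1\otimes1\otimes1$ shows that the decomposition holds for every $\ve$. In
particular,
\begin{equation}\label{EqTau}
U_\ve=U(\h)\oplus\sum_r\big(X_r^-U_\ve+U_\ve X_r^+\big).
\end{equation}
We write $\tau$ for the corresponding projection onto $U(\h)$.

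The \emph{adjoint action} makes $U_\ve$ a right $U_q(\g)$-module $^*$-algebra by
\[
x\lhd K_\omega=K_{-\omega}xK_\omega,\qquad
x\lhd X_r^\pm=K_{\alpha_r}xX_r^\pm-q_r^{\pm1}X_r^\pm xK_{\alpha_r}.
\]
Put $Y_r^\pm=K_{\alpha_r}X_r^\pm$. If $x$ has \emph{weight} $\beta$, that is
$K_\omega xK_{-\omega}=q^{(\omega,\beta)/2}x$ for all $\omega$, then
\begin{equation}\label{EqAd}
x\lhd X_r^\pm=q^{(\alpha_r,\beta)/2}\,xY_r^\pm-q^{-(\alpha_r,\beta)/2}\,Y_r^\pm x.
\end{equation}
It follows that invariant elements are central. The \emph{locally finite part} $F_\ve$ consists of the $x$
with $\dim(x\lhd U_q(\g))<\infty$. It is a $^*$-subalgebra spanned by weight vectors.

The next lemma is well known, cf.~\cite[Section~23.3]{Lus}.

\begin{Lemma}\label{LemN}
For $n\geq0$, let $N_n$ be the right $U_q(\g)$-module generated by a vector $v$ with the relations
$vK_\omega=v$ and $v(X_r^\pm)^{n+1}=0$ for all $\omega$ and $r$. Then $N_n$ is finite-dimensional.
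\end{Lemma}

\begin{proof}
By (C), the space $vU_q(\n^+)$ is finite-dimensional. Each of its vectors is killed by a power of each
$X_r^-$, because $X_s^+(X_r^-)^k\in(X_r^-)^{k-1}U_q(\g)$. By (C) again, $N_n=vU_q(\n^+)U_q(\n^-)$ is
finite-dimensional.
\end{proof}

The relations of $U_\ve$ are homogeneous for the $P/4P$-grading with $\deg K_\omega=\omega$ and
$\deg Y_r^\pm=0$. The part $U_\ve'$ of degree zero is generated by the $K_{4\omega}$ and the $Y_r^\pm$, and
the part of degree $\gamma$ is $K_\gamma U'_\ve$.

\begin{Proposition}\label{PropLoc}\leavevmode
\begin{enumerate}\itemsep=0pt
\item[$1.$] Let $\omega\in P^+$ and $n\geq\max_r(\omega,\alpha_r^\vee)$. Then $v\mapsto K_{-4\omega}$
defines a module map $N_n\to U_\ve$. In particular, $K_{-4\omega}\in F_\ve$.
\item[$2.$] We have $K_{-4\rho}Y_r^\pm\in F_\ve$. If $x\in U_\ve'$, then $K_{-4k\rho}\,x\in F_\ve$ for all
large $k$.
\item[$3.$] We have $F_\ve\subseteq U'_\ve$.
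\end{enumerate}
\end{Proposition}

\begin{proof}
1. With $j=(\omega,\alpha_r^\vee)$, formula~\eqref{EqAd} gives
\[
\big(K_{-4\omega}(Y_r^\pm)^k\big)\lhd X_r^\pm
=\big(q_r^{\pm k}-q_r^{\pm(2j-k)}\big)K_{-4\omega}(Y_r^\pm)^{k+1}.
\]
The coefficient vanishes at $k=j$, so $K_{-4\omega}\lhd(X_r^\pm)^{j+1}=0$.

2. The first claim is the case $\omega=\rho$, $k=0$ of this formula. For the second, we may take
$x=K_{4\nu}Y_1\cdots Y_j$ with each $Y_i$ among the $Y_r^\pm$. Then $K_{-4k\rho}\,x$ is a scalar multiple of
\[
K_{-4((k-j)\rho-\nu)}(K_{-4\rho}Y_1)\cdots(K_{-4\rho}Y_j),
\]
and $(k-j)\rho-\nu$ is dominant for large $k$.

3. By~\eqref{EqAd} the action preserves degrees, so $F_\ve$ is spanned by homogeneous weight vectors. Let
$x\neq0$ be one, of weight $\beta$. By part~2 we can write $x=K_\gamma u$ with $\gamma\in P$ and
$u\in F_\ve\cap U'_\ve$. We must show that $\gamma\in4P$.

Fix $r$, and let $L$ and $R$ be left and right multiplication by $Y_r^+$. These operators commute, and $R$
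is injective by the triangular decomposition and (A). By~\eqref{EqAd}, the element $(X_r^+)^k$ acts on
vectors of weight $\beta$ as a non-zero multiple of
\[
f(L,R)=\prod_{i=0}^{k-1}\big(L-q^{(\alpha_r,\beta)}q_r^{2i}R\big).
\]
For large $k$ it kills both $u$ and $K_\gamma u$, so
\[
f(L,R)u=0=f(cL,R)u,\qquad\text{where } c=q_r^{-(\gamma,\alpha_r^\vee)/2}.
\]
If $c\notin q_r^{2\Z}$, the polynomials $f(T,1)$ and $f(cT,1)$ are coprime. Homogenizing a B\'ezout identity
then shows that a power of $R$ kills $u$, which is impossible. Hence $(\gamma,\alpha_r^\vee)\in4\Z$ for
all~$r$.
\end{proof}

\section{Central characters}\label{SecCent}

A character $\lambda$ of $P$ is also viewed as a homomorphism $U(\h)\to\C$. A $U_\ve$-module has
\emph{highest weight} $\lambda$ if it is generated by a non-zero vector which is killed by the $X_r^+$, and
on which $U(\h)$ acts by $\lambda$. A central element $z$ acts on such a module by the scalar
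$\lambda(\tau(z))$.

\begin{Definition}
For $\omega\in P^+$, let $z_\omega$ be the component of $K_{-4\omega}$ in the trivial isotypic part of the
semi-simple module $F_\ve$. It is a central element of $U_\ve$, and we put
$c_\omega(\lambda)=\lambda(\tau(z_\omega))$.
\end{Definition}

A functional $\psi$ on $F_\ve$ is \emph{invariant} if it is a module map to the trivial module. It then
vanishes on the other isotypic parts, so
\begin{equation}\label{EqInv}
\psi(K_{-4\omega})=\psi(z_\omega).
\end{equation}
We will use the notation
\[
\ch_\mu(\xi)=\sum_\nu m_\mu(\nu)q^{-2(\nu,\xi)},\qquad
\widehat\lambda_\nu=q^{-2(\rho,\nu)}\lambda_{-4\nu}.
\]

\begin{Lemma}\label{LemHC}
For every $\omega\in P^+$ and every character $\lambda$ of $P$,
\begin{equation}\label{EqHC}
c_\omega(\lambda)=\frac{1}{\ch_\omega(\rho)}\sum_{\nu\in\omega-Q^+}
m_\omega(\nu)\,\ve_{\omega-\nu}\,\widehat\lambda_\nu.
\end{equation}
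\end{Lemma}

\begin{proof}
Take $n$ as in Proposition~\ref{PropLoc}(1), and write the invariant component of the generator $v\in N_n$
as $vh$ with $h\in U_q(\g)$. Then $z_\omega=K_{-4\omega}\lhd h$, with the same $h$ for all $\ve$. So both
sides of~\eqref{EqHC} are polynomials in the $\ve_r$ and the $\lambda_{\omega_r}^{\pm1}$. By Zariski density
we may assume that all $\ve_r>0$, and that $\lambda_\nu=b_\nu q^{(\mu,\nu)/2}$ with $b$ as
in~\eqref{EqScale} and $\mu\in P^+$.

Through~\eqref{EqScale}, the space $L_\mu$ is then a $U_\ve$-module of highest weight $\lambda$. The
functional $x\mapsto\Tr_{L_\mu}(xK_{-4\rho})$ is invariant. Indeed, it vanishes on elements of non-zero
weight, and it vanishes on~\eqref{EqAd} for $\beta=\mp\alpha_r$ because
$K_{-4\rho}Y_r^\pm=q_r^{\mp2}Y_r^\pm K_{-4\rho}$. Thus~\eqref{EqInv} gives
\[
c_\omega(\lambda)=\frac{\Tr_{L_\mu}(K_{-4\omega-4\rho})}{\Tr_{L_\mu}(K_{-4\rho})}
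=b_{-4\omega}\frac{\ch_\mu(\omega+\rho)}{\ch_\mu(\rho)}.
\]
The function $D(\xi,\eta)=\sum_{w\in W}\sgn(w)q^{-2(w\xi,\eta)}$ is symmetric, so by Weyl's formula
\[
\frac{\ch_\mu(\omega+\rho)}{\ch_\mu(\rho)}
=\frac{D(\mu+\rho,\omega+\rho)\,D(\rho,\rho)}{D(\rho,\omega+\rho)\,D(\mu+\rho,\rho)}
=\frac{\ch_\omega(\mu+\rho)}{\ch_\omega(\rho)}.
\]
Since $b_{-4\omega}q^{-2(\nu,\mu+\rho)}=\ve_{\omega-\nu}\widehat\lambda_\nu$, we obtain~\eqref{EqHC}.
\end{proof}

\begin{Corollary}\label{CorProd}
Put $a=\lambda_{-4\rho}$, $s_\alpha=q^{2(\rho,\alpha)}$ and $t_\alpha=\ve_\alpha\lambda_{4\alpha}s_\alpha$.
Then
\[
c_{n\rho}(\lambda)=a^n\prod_{\alpha\in\Delta^+}
\frac{1+t_\alpha+\dots+t_\alpha^n}{1+s_\alpha+\dots+s_\alpha^n},\qquad n\geq0.
\]
\end{Corollary}

\begin{proof}
By Weyl's character and denominator formulas,
\[
\sum_\nu m_{n\rho}(\nu)e^\nu=e^{n\rho}\prod_{\alpha\in\Delta^+}\big(1+e^{-\alpha}+\dots+e^{-n\alpha}\big).
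\]
Insert this in the numerator and the denominator of~\eqref{EqHC}.
\end{proof}

\begin{Corollary}\label{CorFin}
Fix $\lambda$. The characters $\lambda'$ of $P$ with $c_\omega(\lambda')=c_\omega(\lambda)$ for all
$\omega\in P^+$ have at most $|W|$ different restrictions to $4P$.
\end{Corollary}

\begin{proof}
For $\omega\in P^+$, the orbit sum $\sum_we^{w\omega}$ is a linear combination of the formal characters of
the $L_\mu$ with $\omega-\mu\in Q^+$, say with coefficients $k_\mu$. By~\eqref{EqHC},
\[
\sum_{w\in W}\ve_{\omega-w\omega}\widehat\lambda_{w\omega}
=\sum_\mu k_\mu\,\ve_{\omega-\mu}\ch_\mu(\rho)\,c_\mu(\lambda)
=\sum_{w\in W}\ve_{\omega-w\omega}\widehat{\lambda'}_{w\omega}.
\]
As functions of $\omega$, the terms of the outer sums are characters of the monoid $P^+$, and distinct
characters are linearly independent. So the term $\widehat{\lambda'}$ on the right, at $w=1$, equals one of
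the $|W|$ terms on the left. This term determines $\lambda'$ on $4P$.
\end{proof}

\section{The von Neumann algebra of a quantized homogeneous space}\label{SecHom}

Let $\lambda$ be a positive character of $P$, and let $(V_\lambda^{\ve,+},\pi_\lambda)$ be the simple
$U_\ve$-module of highest weight $\lambda$. We assume that it is \emph{unitarizable}, meaning that
$\pi_\lambda$ is a $^*$-representation for some inner product.

We recall the construction in~\cite[Section~3]{DC13}. The adjoint action descends to $\pi_\lambda(F_\ve)$,
and integrates to an ergodic action of $\G_q$ on the universal $C^*$-envelope of $\pi_\lambda(F_\ve)$. By
definition, $W_\lambda(\g;\ve,+)$ is the von Neumann algebra generated by this envelope in the
GNS-representation of its invariant state.

\begin{Notation}
We write $\theta\colon F_\ve\to B(\Hsp)$ for $\pi_\lambda$ followed by this GNS-representation, $\Omega$ for
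the cyclic unit vector and $\varphi$ for its vector state. For $\omega\in P^+$ and $r\in I$, we put
\[
M=\theta(F_\ve)''=W_\lambda(\g;\ve,+),\qquad Z_\omega=\theta(K_{-4\omega}),\qquad Z=Z_\rho,\qquad
A_r=\theta(K_{-4\rho}Y_r^+).
\]
\end{Notation}

The $Z_\omega$ are commuting bounded self-adjoint operators. As $\theta$ factors through $\pi_\lambda$ and
$\varphi\circ\theta$ is invariant, we have by~\eqref{EqInv} that
\begin{equation}\label{EqMom}
\theta(z_\omega)=c_\omega(\lambda)1,\qquad \varphi(Z_\omega)=c_\omega(\lambda).
\end{equation}
Apart from the cyclicity of $\Omega$, this is all that we need to know about the $^*$-representation
$\theta$.

\begin{Proposition}\label{PropInj}
The operator $Z$ is injective.
\end{Proposition}

\begin{proof}
We use the notation of Corollary~\ref{CorProd}. For $J\subseteq\Delta^+$, put
$s_J=\prod_{\alpha\in J}s_\alpha$, and let $\sigma_J$ be the spectral measure of $s_JZ$ in the state
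$\varphi$. Consider the compactly supported signed measure
\[
\sigma=\sum_{J\subseteq\Delta^+}(-1)^{|J|}s_J\,\sigma_J.
\]
By~\eqref{EqMom} and Corollary~\ref{CorProd}, its moments are
\[
\int x^n\,d\sigma(x)=\varphi(Z^n)\prod_{\alpha}\big(1-s_\alpha^{n+1}\big)
=a^n\prod_\alpha(1-s_\alpha)\big(1+t_\alpha+\dots+t_\alpha^n\big),\qquad n\geq0.
\]
The sum $1+t+\dots+t^n$ equals $1$ if $t=0$, equals $n+1$ if $t=1$, and equals $(1-t^{n+1})/(1-t)$
otherwise. So the whole moment sequence, including its term at $n=0$, is a linear combination of sequences
$n^kc^n$ with $c\neq0$. It therefore satisfies a linear recurrence whose characteristic polynomial $f$ has
$f(0)\neq0$. This means that
\[
\int x^nf(x)\,d\sigma(x)=0,\qquad n\geq0.
\]
By the Weierstrass theorem $f\sigma=0$, and hence
\[
0=\sigma(\{0\})=\sigma_\varnothing(\{0\})\prod_\alpha(1-s_\alpha).
\]
As all $s_\alpha<1$, the vector $\Omega$ is orthogonal to $\ker Z$. But $\ker Z$ is stable under
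$\theta(F_\ve)$, since $K_{-4\rho}$ commutes with each weight vector up to a scalar. As $\Omega$ is cyclic,
$\ker Z=0$.
\end{proof}

Let $p\in M$ be the projection onto $\bigcap_r\ker A_r$. Each $Z_\omega$ commutes with each $A_r$ up to a
non-zero scalar, and so commutes with $p$.

\begin{Lemma}\label{LemSupp}
The central support of $p$ in $M$ is $1$.
\end{Lemma}

\begin{proof}
Let $e\neq0$ be a central projection, and work on $e\Hsp$. By Proposition~\ref{PropInj}, $d=\|Ze\|>0$.
Since $ZA_r=q_r^{-2}A_rZ$, the operator $A_r$ maps the spectral subspace of $|Z|$ for $(q_r^2d,\infty)$
into the one for $(d,\infty)$, which is zero. So all $A_r$ vanish on the non-zero spectral subspace for
$(\max_rq_r^2d,\infty)$. Hence $ep\neq0$.
\end{proof}

\begin{Lemma}\label{LemCorner}
The algebra $pMp$ is commutative, of dimension at most $|W|$.
\end{Lemma}

\begin{proof}
Let $C=C(\Sigma)$ be the commutative $C^*$-algebra with unit $p$ generated by the $Z_\omega p$.

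Take $x\in F_\ve$. By Proposition~\ref{PropLoc}(3) it has degree zero. So by~\eqref{EqTau}, $\tau(x)$ is a
linear combination of the $K_{4\nu}$, and $x-\tau(x)\in\sum_r(Y_r^-U'_\ve+U'_\ve Y_r^+)$. For large $k$,
Proposition~\ref{PropLoc}(2) then gives
\[
\theta\big(K_{-4k\rho}(x-\tau(x))\big)\in\sum_r\big(A_r^*M+MA_r\big).
\]
As $A_rp=0$, we find for all large $k$ that
\begin{equation}\label{EqCut}
Z^k\,p\,\theta(x)\,p=\theta\big(K_{-4k\rho}\,\tau(x)\big)\,p\in C.
\end{equation}

Let $\Sigma_0=\{\chi\in\Sigma\mid\chi(Zp)\neq0\}$. An element of $C$ which vanishes on $\Sigma_0$ is
annihilated by $Z$, hence is zero by Proposition~\ref{PropInj}. So $\Sigma_0$ is dense in $\Sigma$.

Let $\chi\in\Sigma_0$. Since $Z=\prod_rZ_{\omega_r}$, all $\chi(Z_{\omega_r}p)$ are non-zero. We can
therefore choose a complex character $\lambda'$ of $P$ with $\lambda'_{-4\omega}=\chi(Z_\omega p)$ for
$\omega\in P^+$. Apply $\chi$ to~\eqref{EqCut} with $x=z_\omega$, and use~\eqref{EqMom}. After cancelling
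$\chi(Zp)^k$, we get $c_\omega(\lambda)=c_\omega(\lambda')$. By Corollary~\ref{CorFin}, the set $\Sigma_0$
has at most $|W|$ points.

It follows that $\Sigma=\Sigma_0$. Thus $\dim C\leq|W|$, and $Zp$ is invertible in $C$. Now~\eqref{EqCut}
shows that $p\,\theta(F_\ve)\,p\subseteq C$, and so $pMp=C$.
\end{proof}

\begin{Theorem}[{\cite[Theorem~3.20]{DC13}}]\label{TheoMain}
For every real character $\ve$ of $Q^+$ and every unitarizable $V_\lambda^{\ve,+}$, the von Neumann algebra
$W_\lambda(\g;\ve,+)$ is a direct sum of at most $|W|$ factors of type~$I$.
\end{Theorem}

\begin{proof}
By Lemma~\ref{LemCorner}, $p$ is a sum of at most $|W|$ minimal projections of $M$. The central support of
each of them cuts out a type $I$ factor, so any two of these supports are equal or orthogonal. By
Lemma~\ref{LemSupp}, their supremum is $1$.
\end{proof}

\begin{Remark}
In the proof of Corollary~\ref{CorFin}, the character $\widehat{\lambda'}$ has no zeros, so only the $w$
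with $\ve_{\rho-w\rho}\neq0$ can occur. Hence, as in~\cite{DC13}, one may replace $W$ in the bound by the
subgroup generated by the simple reflections with $\ve_r\neq0$.
\end{Remark}

\section{The $\mathfrak{sl}(2)$-case}\label{SecEx}

This example is not used above. Let $\g=\mathfrak{sl}(2)$, with positive root $\alpha$ and
$(\alpha,\alpha)=2$. Then $s_\alpha=q^2$ and $t=t_\alpha=q^2\ve_\alpha\lambda_{4\alpha}$. For $t\neq1$, the
moment formula reads
\[
\varphi(Z^n)=a^n\,\frac{1-q^2}{1-t}\cdot\frac{1-t^{n+1}}{1-q^{2n+2}}.
\]
Expanding the last denominator, we see that the spectral measure of $Z$ is
\[
\frac{1-q^2}{1-t}\sum_{k\geq0}q^{2k}\big(\delta_{aq^{2k}}-t\,\delta_{atq^{2k}}\big).
\]
This is the Jackson integral known from the Podle\'s spheres~\cite{NM}. For $t<0$ it lives on two geometric
sequences, and for $t=0$ on one. For $t=q^{2m}$ with $m\geq1$, all but $m$ of the atoms cancel. These cases
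correspond to the von Neumann algebras $B(l^2)\oplus B(l^2)$, $B(l^2)$ and $M_m(\C)$ on which the induction
in~\cite{DC13} rests.

\begin{thebibliography}{99}\itemsep=0pt

\bibitem{BG}
Brown K.A., Goodearl K.R., Lectures on algebraic quantum groups, Birkh\"auser, Basel, 2002.

\bibitem{CP}
Chari V., Pressley A., A guide to quantum groups, Cambridge University Press, Cambridge, 1994.

\bibitem{DC13}
De Commer K., Representation theory of quantized enveloping algebras with interpolating real structure,
\emph{SIGMA} \textbf{9} (2013), 081, 20~pages, arXiv:1307.3642.

\bibitem{DC20}
De Commer K., Invariant quantum measure on $q$-deformed twisted adjoint orbits, arXiv:2001.11734.

\bibitem{DCF}
De Commer K., Flor\'e M., The field of quantum $GL(N,\C)$ in the $C^*$-algebraic setting, arXiv:1802.02486.

\bibitem{DCM}
De Commer K., Moore S.T., Representation theory of the reflection equation algebra~I: A quantization of
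Sylvester's law of inertia, arXiv:2404.03640.

\bibitem{DCN}
De Commer K., Neshveyev S., Quantum flag manifolds as quotients of degenerate quantized universal enveloping
algebras, arXiv:1402.4249.

\bibitem{Jan}
Jantzen J.C., Lectures on quantum groups, \emph{Graduate Studies in Mathematics}, Vol.~6, Amer. Math. Soc.,
Providence, RI, 1996.

\bibitem{JL}
Joseph A., Letzter G., Local finiteness of the adjoint action for quantized enveloping algebras,
\emph{J.~Algebra} \textbf{153} (1992), 289--318.

\bibitem{Lus}
Lusztig G., Introduction to quantum groups, \emph{Progress in Mathematics}, Vol.~110, Birkh\"auser, Boston,
1993.

\bibitem{Mud}
Mudrov A., Quantum conjugacy classes of simple matrix groups, arXiv:math/0412538.

\bibitem{NM}
Noumi M., Mimachi K., Quantum 2-spheres and big $q$-Jacobi polynomials, \emph{Comm. Math. Phys.}
\textbf{128} (1990), 521--531.

\bibitem{RY}
Reshetikhin N., Yakimov M., Quantum invariant measures, \emph{Comm. Math. Phys.} \textbf{224} (2001),
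399--426, arXiv:math/0101048.

\bibitem{Tom}
Tomatsu R., On product type actions of $G_q$, arXiv:1302.2335.

\end{thebibliography}

\end{document}
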